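\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\tm}{\widetilde m}

\begin{document}
\allowdisplaybreaks
\title{\large\bf Suppression and enhancement of fertilization by strong chemotaxis in three-dimensional sperm--egg systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how the total fertilized mass $F(\chi)=\int_0^\infty\!\int_{\R^3}\rho m$ depends on the chemotactic sensitivity $\chi$ in the coral fertilization model
\[
\left\{\begin{array}{l}
\rho_t+u\cdot\nabla\rho=\Delta\rho-\chi\nabla\cdot(\rho\nabla c)-\rho m,\\
m_t+u\cdot\nabla m=\Delta m-\rho m,\\
0=\Delta c-\kappa c+m.
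\end{array}\right.
\]
In the planar single-density model of Kiselev and Ryzhik, fertilization becomes complete as $\chi\to\infty$. We show that the opposite can happen in the system. For $\kappa=0$, $u=0$ and radial data, $F(\chi)\to0$ as $\chi\to\infty$, with the exact order $\chi^{-2/7}$ if eggs are initially present at the origin. If the sperm start at distance $L$, the best choice of $\chi$ gives a yield of order $L^{-3/5}$, up to a logarithm. Signal degradation reverses the conclusion: for $\kappa>0$, without symmetry and in any bounded incompressible flow, strong chemotaxis gives a yield bounded below independently of $L$. We also prove that in a bounded domain strong chemotaxis is asymptotically at least as effective as perfect stirring, and that with a parabolic signal equation it can reduce the fertilized fraction from almost one to almost zero.
\end{abstract}

\section{Introduction}

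Corals reproduce by releasing sperm and eggs into the sea. Measured fertilization rates are often as high as $90\%$, while models based on eddy diffusion predict less than $1\%$ (see \cite{KR1} and the references there). Eggs emit a substance that attracts sperm, and Kiselev and Ryzhik \cite{KR1,KR2} proposed this chemotaxis as an explanation.

We examine this proposal in the system
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
\rho_t+u\cdot\nabla\rho=\Delta\rho-\chi\nabla\cdot(\rho\nabla c)-\rho m,& x\in\R^3,\ t>0,\\
m_t+u\cdot\nabla m=\Delta m-\rho m,& x\in\R^3,\ t>0,\\
0=\Delta c-\kappa c+m,& x\in\R^3,\ t>0,\\
\rho(x,0)=\rho_0(x),\quad m(x,0)=m_0(x),&x\in\R^3.
\end{array}\right.
\end{equation}
Here $\rho$ and $m$ are the densities of sperm and unfertilized eggs, and $u$ is an incompressible flow. The signal $c$ vanishes at infinity and is degraded at rate $\kappa\ge0$. A constant in front of $\rho m$ can be removed by rescaling the densities and $\chi$. The quantity of interest is the fertilized mass
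\[
F(\chi,t)=\int_0^t\!\int_{\R^3}\rho m,\qquad F(\chi)=F(\chi,\infty).
\]

Kiselev and Ryzhik identified the two densities and considered
\begin{equation}\label{single}
\rho_t+u\cdot\nabla\rho=\Delta\rho-\chi\nabla\cdot(\rho\nabla c)-\rho^q,\qquad 0=\Delta c+\rho .
\end{equation}
In the plane, for integers $q>2$, they proved that the unfertilized mass tends to zero as $\chi\to\infty$. The effect of chemotaxis in a system with two densities was left open at the end of \cite[Section 1]{KR1}.

Espejo and Suzuki \cite{ES} studied a two-density model in planar domains, with the signal equation
\begin{equation}\label{es}
0=\Delta c+m-\overline m,\qquad \overline m=\frac1{|\Omega|}\int_\Omega m ,
\end{equation}
and used moments to assess the role of chemotaxis for suitable data. Espejo and Winkler \cite{EW} in two dimensions, and Li, Pang and Wang \cite{LPW} in three, coupled the gametes to
\begin{equation}\label{par}
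c_t+u\cdot\nabla c=\Delta c-c+m
\end{equation}
and to the (Navier--)Stokes equations. These works and their successors, such as \cite{Zheng,DL}, establish global existence and stabilization for a fixed sensitivity. In a bounded domain the limiting equilibrium depends only on the initial masses, so it does not reveal whether chemotaxis helps. Chae, Kang and Lee \cite{CKL} treated \eqref{sys} with $\kappa=0$. Their lower bound for the surviving mass degenerates as $\chi\to\infty$, and they suggested that perfect fertilization may occur in this limit \cite[Remark 1]{CKL}.

Quantitative enhancement results for two densities are available when the attracting species does not move. Kiselev, Nazarov, Ryzhik and Yao \cite{KNRY} estimated the reaction half-time for radial data in the plane. They pointed out that the attracted species may concentrate too much, and this motivated the flux-limited model of An, Kiselev and Yao \cite{AKY}; see also \cite{GK} in one dimension. Diffusing eggs can reach a concentrated cluster of sperm, but they can also escape to infinity. To our knowledge, the resulting behavior of $F(\chi)$ for large $\chi$ has not been determined.

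Unless stated otherwise, we assume that
\begin{equation}\label{data}
\left\{\begin{array}{l}
\rho_0,m_0\in C_0^\infty(\R^3)\ \hbox{are nonnegative},\quad \operatorname{supp}m_0\subset B_1,\\
M:=\int\rho_0>0,\quad E:=\int m_0>0,\\
u\ \hbox{is smooth and bounded together with its derivatives},\quad\nabla\cdot u=0,
\end{array}\right.
\end{equation}
where $B_r=\{|x|<r\}$. Our main result is that, without degradation, strong chemotaxis shuts down fertilization.

\begin{theorem}\label{T1}
Let $\kappa=0$ and $u=0$, and let $\rho_0,m_0$ be radial.

{\rm(i)} There is $C=C(M,m_0)$ such that $F(\chi)\le C\chi^{-1/4}\log\chi$ for all $\chi\ge3$.

{\rm(ii)} If $m_0(0)>0$, there is $C=C(\rho_0,m_0)$ such that, for all sufficiently large $\chi$,
\begin{equation}\label{sharp}
C^{-1}\chi^{-2/7}\le F(\chi)\le C\chi^{-2/7}.
\end{equation}
\end{theorem}

Suppose next that the sperm start outside $B_L$. For $\chi=0$ and $u=0$, comparison with the heat equation gives $F(0)\le ME/(8\pi(L-1))$. Chemotaxis improves on this order, but no value of $\chi$ gives a yield of order one.

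\begin{theorem}\label{T2}
Let $\kappa=0$ and $u=0$, and let $\rho_0,m_0$ be radial. There are $C$ and $L_0$, depending only on $M$ and $m_0$, such that if $L\ge L_0$ and $\operatorname{supp}\rho_0\subset\{L\le|x|\le2L\}$, then
\[
C^{-1}L^{-3/5}\le\sup_{\chi>0}F(\chi)\le CL^{-3/5}\log L .
\]
\end{theorem}

Any positive degradation rate changes both conclusions. No symmetry is needed here.

\begin{theorem}\label{T3}
Let $\kappa>0$ and $U\ge0$. There is $\beta=\beta(\kappa,U,m_0)>0$ with the following property. For every $\rho_0$ and $\varepsilon>0$ there is $\chi_0$ such that, whenever $\chi\ge\chi_0$ and $|u|\le U$, the mass $F_1=F(\chi,1)$ satisfies
\begin{equation}\label{enh}
F_1\ge\beta(E-F_1)^2(M-F_1)-\varepsilon .
\end{equation}
\end{theorem}

Thus, wherever the sperm start,
\[
\liminf_{\chi\to\infty}F_1\ge\min\Big\{\frac E2,\frac M2,\frac{\beta E^2M}8\Big\},\qquad
\limsup_{\chi\to\infty}(E-F_1)\le\Big(\frac{E}{\beta(M-E)}\Big)^{1/2}\ \hbox{ if }M>E .
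\]
For the model of Espejo and Suzuki we obtain a comparison with the well-mixed kinetics.

\begin{theorem}\label{T4}
Let $\Omega\subset\R^3$ be a smooth bounded domain, and let $\rho_0,m_0\in C^0(\overline\Omega)$ be nonnegative and nontrivial. Consider a global classical solution of the first two equations in \eqref{sys} and of \eqref{es}, with homogeneous Neumann conditions. The field $u$ is solenoidal and tangent to $\partial\Omega$; it may be prescribed or driven by the gametes through the Stokes equations. Let
\[
Z'=-Z(Z+\overline{\rho_0}-\overline{m_0}),\qquad Z(0)=\overline{m_0}.
\]
There is $C=C(\Omega,\rho_0,m_0)$, independent of $u$, such that
\[
\overline m(t)\le Z(t)+C\chi^{-1}\log\chi\qquad\hbox{for all }t\ge0,\ \chi\ge2 .
\]
\end{theorem}

Finally, with the signal equation of \cite{EW,LPW}, a narrow patch of eggs leads to suppression in spite of degradation, again without symmetry.

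\begin{theorem}\label{T5}
Replace the third equation in \eqref{sys} by \eqref{par}, and let $u=0$. Let $\rho_0$ be as in \eqref{data}, and let $c_0=m_0=e^{-W}$, where $W$ is smooth, $D^2W$ is bounded, and $D^2W\ge\frac1{2a}I$ for some $a\in(0,1)$. Then
\[
F(\chi,\bar t)\to0\quad\hbox{as }\chi\to\infty,\qquad\hbox{for every }\bar t<1-a .
\]
For each $\eta\in(0,1)$ there are such data with $F(0)\ge(1-\eta)E$ and $\limsup_{\chi\to\infty}F(\chi)\le\eta E$.
\end{theorem}

\begin{remark}
Radial symmetry is essential to our proofs of Theorems \ref{T1} and \ref{T2}, and we do not claim these results for general data. We also do not treat \eqref{par} together with a fluid coupling.
\end{remark}

The exponent $2/7$ has the following explanation. The sperm fill a small ball of radius $R$, with density of order $R^{-3}$, and remove the eggs inside it. Eggs penetrate only to the depth $\ell=R^{3/2}$. In this boundary layer the egg density is of order $\ell/R$, and the drift is of order $\chi\ell^2/R$. The drift balances diffusion when $\chi\ell^3/R\approx1$, that is, when $R\approx\chi^{-2/7}$. The diffusive flux of eggs into the ball is proportional to $R$.

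For the upper bound we couple a barrier for the cumulative sperm mass with a lower bound for the eggs outside the ball. Comparison for cumulative masses goes back to \cite{JL}; it was applied to reaction enhancement, together with duality, in \cite{KNRY}. For the lower bound we show that an almost egg-free core must appear, and that it grows until its radius is of order $\chi^{-2/7}$. The main tool is a one-sided Harnack inequality, in the spirit of \cite{LY}, which is insensitive to the large drift outside the core.

Section 2 collects basic estimates. Section 3 proves Theorems \ref{T1} and \ref{T2}, and Section 4 proves Theorems \ref{T3}--\ref{T5}.

\section{Preliminaries}

In each of the above models, $0\le m\le\|m_0\|_{L^\infty}$ and both masses are nonincreasing. Hence $\nabla c$ is a priori bounded on bounded time intervals, and the usual fixed point argument gives a unique global classical solution (see \cite{CKL} for $\kappa=0$). The densities are positive for $t>0$, and radial symmetry is preserved when $u=0$. In $\R^3$ they have Gaussian decay on bounded time intervals, and
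\begin{equation}\label{test}
\frac d{dt}\int\rho\varphi=\int\rho\big(\varphi_t+\Delta\varphi+(u+\chi\nabla c)\cdot\nabla\varphi-m\varphi\big).
\end{equation}
By approximation we may use \eqref{test} for test functions with weak derivatives and polynomial growth.

We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ if also $g\lesssim f$. The constants never depend on $\chi$. Let $G$ be the heat kernel in $\R^3$, and put
\[
\mu(t)=(1+t)^{-3/2},\qquad \tm(t)=e^{t\Delta}m_0,\qquad w=\tm-m .
\]

\begin{lemma}
Let $u=0$. Then
\begin{equation}\label{w}
w(t)=\int_0^te^{(t-s)\Delta}(\rho m)(s)\,ds\ge0,\qquad \int w(t)=F(\chi,t).
\end{equation}
For every ball $B$ of radius $R$ and every time interval $I$,
\begin{align}
\int_I\!\int_B\rho m&\lesssim(R^3+R|I|)\sup_{t\in I}\|m(t)\|_{L^\infty},\label{cap}\\
\int_0^\infty\!\!\int_Bw&\le\tfrac12R^2F(\chi).\label{hole}
\end{align}
Under \eqref{data} we also have
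\begin{equation}\label{gauss}
m(x,t)\le\tm(x,t)\lesssim\mu(t)e^{-|x|^2/(16(1+t))}.
\end{equation}
\end{lemma}

\begin{proof}
Duhamel's formula gives \eqref{w} and \eqref{gauss}. To obtain \eqref{cap}, test the $m$-equation with a cutoff function that equals one on $B$ and is supported in the doubled ball. Finally, \eqref{hole} follows from \eqref{w}, because $\int_0^\infty G(x,t)\,dt=1/(4\pi|x|)$ and $\int_B(4\pi|x-y|)^{-1}dx\le R^2/2$.
\end{proof}

\section{Proofs of the theorems for radial data}

In this section $\kappa=0$, $u=0$, and the data are radial. With $r=|x|$, define
\[
b(r,t)=-\chi c_r=\frac{\chi}{4\pi r^2}\int_{B_r}m\ge0,\qquad
Q(r,t)=\int_{B_r}\rho,\qquad T(r,t)=\int_{|x|>r}\rho .
\]
The drift term in \eqref{test} is then $-b\varphi_r$. Integration of the $\rho$-equation gives
\begin{equation}\label{L}
\mathcal LT\le0,\qquad\hbox{where }\ \mathcal L=\partial_t-\partial_r^2-\Big(b-\frac2r\Big)\partial_r .
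\end{equation}

\subsection{Bounds uniform in the sperm distribution}

In this subsection the constants depend only on $M$ and $m_0$. The next lemma, with $t=0$, proves Theorem \ref{T1}(i).

\begin{lemma}\label{uniform}
For all $\chi>0$ and $t\ge0$ we have $F(\chi)-F(\chi,t)\lesssim(1+t)^{-1/2}$. If $\chi\ge3$, then also
\[
F(\chi)-F(\chi,t)\lesssim(1+t)^{-1/8}\chi^{-1/4}\log\chi .
\]
\end{lemma}

\begin{proof}
The first bound follows from $\int\rho m\lesssim\mu(t)$. For the second, fix $\tau\ge1$ and put
\[
I=[\tau-1,2\tau-1],\qquad\mu=\tau^{-3/2},\qquad R=(\chi\mu)^{-1/4},\qquad\delta=\mu R^2 .
\]
By dyadic summation it suffices to prove
\begin{equation}\label{dyad}
\int_I\!\int\rho m\lesssim\tau\mu R\log\chi=\tau^{-1/8}\chi^{-1/4}\log\chi .
\end{equation}
This is clear if $R\ge1$. We may therefore assume $\chi^{-1/4}\le R<1$ and $\tau\le\chi^{2/3}$.

Let $R_1=6\sqrt{\tau\log\chi}$. By \eqref{cap} and \eqref{gauss}, the regions $r\le R$ and $r\ge R_1$ contribute at most $C\tau\mu R$. Define $\varphi$ by
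\[
\varphi(0)=0,\qquad\varphi'(r)=\min\{r/R,\,1,\,R_1^2/r^2\}.
\]
Then $\Delta\varphi\le3/R$ and $0\le\varphi\le2R_1\lesssim\tau/R$, so \eqref{test} gives
\begin{equation}\label{flux}
\int_I\!\int\rho b\varphi'\lesssim\tau/R .
\end{equation}
Hence the region where $R<r<R_1$ and $b>\chi\delta$ contributes at most $C\mu(\chi\delta)^{-1}\tau/R=C\tau\mu R$.

It remains to estimate $\int_I\int\rho g$, where $g=m\mathbf 1_{\{R<r<R_1,\ b\le\chi\delta\}}$. Considering the largest radius $r'\le r$ with $b(r',t)\le\chi\delta$, we see that $\int_{B_r}g\le4\pi\delta r^2$. If $|x|>2s$, the ball $B_s(x)$ lies in $B_{2|x|}$ and covers at most a fraction $C(s/|x|)^2$ of each sphere centered at the origin. If $|x|\le2s$, it lies in $B_{3s}$. Since $g$ is radial,
\[
\int_{B_s(x)}g\lesssim\delta s^2\qquad\hbox{for all }x\in\R^3,\ s>0 .
\]
Put $\psi(t)=\int_t^{2\tau-1}e^{(s-t)\Delta}g(s)\,ds$. The last bound and $g\lesssim\mu$ imply
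\[
0\le\psi\lesssim\delta\sqrt\tau,\qquad
|\nabla\psi|\lesssim\int_0^\tau\min\{\mu\sigma^{-1/2},\delta\sigma^{-1}\}\,d\sigma\lesssim\delta\log\chi .
\]
For $r\ge2R_1$ we have the better estimate
\[
|\nabla\psi|\lesssim\delta\int_0^\tau\sigma^{-1}e^{-r^2/(32\sigma)}d\sigma\lesssim\delta\tau/r^2 .
\]
In $B_R$ the field $\nabla\psi$, extended by zero to later times, solves the backward heat equation and vanishes at the origin. Interior estimates give $|\nabla\psi|\lesssim(r/R)\delta\log\chi$ there. Altogether $|\nabla\psi|\lesssim\delta\varphi'\log\chi$. By \eqref{test} and \eqref{flux},
\[
\int_I\!\int\rho g\le M\|\psi\|_{L^\infty}+\int_I\!\int\rho b|\nabla\psi|\lesssim\frac{\delta\tau}R\log\chi ,
\]
which proves \eqref{dyad}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Put $v=E\max\{\chi,L^{9/5}\}/(\pi L^2)$ and $t_L=L/(4v)$. Then $b\le v$ for $r\ge L/2$. Let $\zeta$ be smooth and nonincreasing, with $\zeta=1$ on $[0,\frac34]$ and $\zeta=0$ on $[1,\infty)$. Using $\varphi=\zeta((r+vt)/L)$ in \eqref{test}, we obtain $Q(L/2,t)\lesssim t/L^2$ for $t\le t_L$. Together with \eqref{gauss} this gives
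\[
F(\chi,t_L)\lesssim\int_0^\infty\mu(t)\min\{1,(1+t)/L^2\}\,dt\lesssim L^{-1}.
\]
By Lemma \ref{uniform}, the mass fertilized after $t_L$ is at most $Ct_L^{-1/2}\lesssim L^{-3/5}$ if $\chi\le L^{9/5}$. If $\chi\ge L^{9/5}$, it is at most $CL^{-3/8}\chi^{-1/8}\log\chi\lesssim L^{-3/5}\log L$. This proves the upper bound.

For the lower bound take $\chi=L^{9/5}$ and $\tau=KL^{6/5}$, with $K\ge1$ fixed below. For large $L$ we have $2\tau\le L^2$ and $F(\chi)\le\frac14\min\{M,E\}$. Thus a ball $B=B_{C_1\sqrt\tau}$, with $C_1$ absolute, contains egg mass at least $E/2$ for all $t\le2\tau$. Taking $\varphi=r^2$ in \eqref{test} shows that $\int\rho r\lesssim L$ for these times. Taking $\varphi=r^3$ then gives
\[
\chi\int_0^{2\tau}T(C_1\sqrt\tau,t)\,dt\lesssim L^3=\chi\tau/K .
\]
For $K$ large it follows that $\int_\tau^{2\tau}\int_B\rho\ge M\tau/2$, and hence $\int_\tau^{2\tau}\int\rho\tm\gtrsim\tau^{-1/2}$.

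For $t\ge\tau/2$ we have $\chi\|m(t)\|_{L^\infty}\lesssim1$. The inequality
\begin{equation}\label{L2}
\frac d{dt}\int\rho^2+2\int|\nabla\rho|^2\le\chi\|m\|_{L^\infty}\int\rho^2
\end{equation}
and Nash's inequality $\|\rho\|_{L^2}^{10/3}\lesssim\|\nabla\rho\|_{L^2}^2\|\rho\|_{L^1}^{4/3}$ therefore give $\|\rho(t)\|_{L^2}\lesssim1$ for $t\ge\tau$. Consequently $\|e^{\sigma\Delta}\rho(t)\|_{L^\infty}\lesssim\min\{\sigma^{-3/4},\sigma^{-3/2}\}$, which is integrable in $\sigma$. By \eqref{w} and Fubini's theorem, $\int_\tau^{2\tau}\int\rho w\lesssim F(\chi)$. Since $\tm=m+w$, we conclude that $F(\chi)\gtrsim\tau^{-1/2}\asymp L^{-3/5}$.
\end{proof}

\subsection{The sharp upper bound}

From now on in this section, $m_0(0)>0$. Fix $r_0\in(0,\frac12)$ such that $m_0>0$ on $\overline{B_{2r_0}}$. For a large constant $K$ put
\[
R(t)=K(\chi\mu(t))^{-2/7},\qquad\ell(t)=K^{-1}R(t)^{3/2},\qquad R_0=R(0),
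\]
so that
\begin{equation}\label{rel}
\ell^2/R^3=K^{-2},\qquad\chi\mu\ell^3/R=K^{1/2}.
\end{equation}
We choose $K$ first and then take $\chi$ large. Until $K$ has been fixed, constants depend on the data but not on $K$. Define $t_*$ by $R(t_*)=r_0$. On $[0,t_*]$ we have
\begin{equation}\label{range}
\mu\ge\chi^{-1},\qquad 1+t\le\chi^{2/3},\qquad R\ge\chi^{-2/7},\qquad\chi^{-3/7}\le\ell\le R/K .
\end{equation}
We begin with the initial collapse of the sperm.

\begin{lemma}\label{initial}
There are times $t_0\lesssim\chi^{-1}\log\chi$ and $t_1\asymp R_0^3$, with $2t_0\le t_1$, such that
\begin{gather}
b(r,t)\gtrsim\chi\min\{r,r^{-2}\}\qquad\hbox{for }r\ge R_0/4,\ t\le t_1,\label{i1}\\
T(R_0/2,t_0)\le\chi^{-4},\qquad\int_0^{t_0}\!\!\int_{|x|>R_0}\frac{\rho}{|x|}\lesssim\frac1{\chi R_0}.\label{i2}
\end{gather}
\end{lemma}

\begin{proof}
For $t\le1$ we have $\int_{B_r}\tm\gtrsim\min\{r,1\}^3$ and $\int w\lesssim t$. This gives \eqref{i1} if $t_1$ is a small multiple of $R_0^3$.

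Choose $L\ge1$ with $\operatorname{supp}\rho_0\subset B_L$, and $k>0$ with $b\ge2k\chi r$ for $R_0/4\le r\le4L$ and $t\le t_1$. Put $p=20\log\chi$ and $h(t)=R_0/4+Le^{-k\chi t}$. Then
\[
\mathcal L(h/r)^p=p(h/r)^p\Big(\frac{h'}h-\frac{p+3}{r^2}+\frac br\Big).
\]
Since $\chi R_0^2\ge\chi^{3/7}$, this is nonnegative for $R_0/4\le r\le4L$. For $r\ge4L$ we have $(h/r)^p\le2^{-p}\le\chi^{-13}$, so it is at least $-\chi^{-11}$. By \eqref{L} and comparison,
\[
T\le M(h/r)^p+\chi^{-5}t\qquad\hbox{for }r\ge R_0/4,\ t\le t_1 .
\]
Define $t_0$ by $h(t_0)=3R_0/8$. As $(3/4)^p\le\chi^{-5}$, the first part of \eqref{i2} follows.

For the second part use \eqref{test} with $\varphi(0)=0$ and $\varphi'=\min\{r/R_0^3,r^{-2}\}$. Here $\varphi\le2/R_0$, $\Delta\varphi\le3/R_0^3$ and $t_0\le R_0^2$, so $\int_0^{t_0}\int\rho b\varphi'\lesssim1/R_0$. By \eqref{i1}, $b\varphi'\gtrsim\chi/r$ for $R_0\le r\le1$. The region $r>1$ contributes at most $Mt_0\lesssim1/(\chi R_0)$.
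\end{proof}

We shall propagate the following condition, for $t\in[t_0,t_*]$:
\begin{equation}\label{B}
(r-R(s))\,b(r,s)\ge6\qquad\hbox{for }R(s)+\ell(s)\le r\le\chi^{9/10},\ s\in[t_0,t].
\end{equation}

\begin{lemma}\label{tail}
Suppose that \eqref{B} holds, and write $R=R(t)$, $\ell=\ell(t)$. Then
\[
T(R+y,s)\le C\frac\ell R\min\Big\{1,\frac\ell y\Big\}^3+\chi^{-3}\qquad\hbox{for }y>0,\ s\in[t_0,t].
\]
\end{lemma}

\begin{proof}
With $R$, $\ell$ and $r_1=R+\ell$ evaluated at time $s$, define
\[
\overline T(r,s)=2M\begin{cases}1-(r/r_1)^3+\ell/r_1,&r\le r_1,\\[1mm]
(\ell/r_1)\,\ell^3(r-R)^{-3},&r\ge r_1.\end{cases}
\]
This function is $C^1$, piecewise smooth and decreasing in $r$. It is nondecreasing in $s$, because $R$, $\ell$ and $\ell/r_1$ are increasing. For $r<r_1$ we have $\mathcal L\overline T\ge-b\overline T_r\ge0$. For $r>r_1$,
\[
\mathcal L\overline T\ge\frac{3(r-R)b-18}{(r-R)^2}\,\overline T .
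\]
The right side is nonnegative for $r\le\chi^{9/10}$ and at least $-C\chi^{-9/2}$ for larger $r$. Thus $\overline T+\chi^{-4}(1+s)$ is a supersolution. It dominates $T$ at $r=0$, at infinity and, by \eqref{i2}, at $s=t_0$. Comparison gives $T(r,s)\le\overline T(r,t)+\chi^{-3}$.
\end{proof}

The next lemma shows that so little sperm cannot deplete the eggs outside $B_R$.

\begin{lemma}\label{eggs}
Let $K$ be large. If $t\in[t_1,t_*]$ and \eqref{B} holds, then, with $R=R(t)$ and $\ell=\ell(t)$,
\[
(R+x)\,m(R+x,t)\gtrsim\mu(t)\,x\qquad\hbox{for }\ \frac\ell2\le x\le\frac{r_0}2\sqrt{1+t}.
\]
\end{lemma}

\begin{proof}
Keep $R$ and $\ell$ fixed. The function $z(y,s)=(R+y)m(R+y,s)$ solves $z_s=z_{yy}-\rho z$ for $y>0$, and $z(0,s)\ge0$. The Dirichlet heat kernel of the half-line is
\[
G_D(x,y,\sigma)=\frac{e^{-(x-y)^2/(4\sigma)}}{\sqrt{4\pi\sigma}}\big(1-e^{-xy/\sigma}\big)
\lesssim\min\{\sigma^{-1/2},\,x\sigma^{-1},\,xy\sigma^{-3/2}\}.
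\]
Let $v$ solve the heat equation on the half-line with $v(0,s)=0$ and $v(\cdot,0)=z(\cdot,0)$. These initial data are at most $C(R+y)\mathbf 1_{\{y<1\}}$ and at least $C^{-1}(R+y)\mathbf 1_{\{y<r_0\}}$. With $\omega(y,s)=y+R\min\{1,y/\sqrt s\}$, the formula for $G_D$ gives
\begin{equation}\label{v}
v\lesssim\mu(s)\omega\quad\hbox{for all }y>0,\qquad v\gtrsim\mu(s)\omega\quad\hbox{for }y\le\tfrac{r_0}2\sqrt{1+s}.
\end{equation}
For the lower bound one integrates over $[y+\sqrt s,y+2\sqrt s]$ if $\sqrt s\le r_0/8$, and over $[r_0/2,r_0]$ otherwise.

The Dirichlet solution with potential $\rho$ lies below both $z$ and $v$. Hence
\[
z(x,t)\ge v(x,t)-\int_0^t\!\int_0^\infty G_D(x,y,t-s)\rho(R+y,s)v(y,s)\,dy\,ds .
\]
We split the integral into three parts $D_1,D_2,D_3$ and show that each is a small multiple of $\mu(t)\omega(x,t)$.

Let $D_1$ be the part with $s\le t_0$, where we use $v\lesssim R+y$. If $t\ge1$, then $D_1\lesssim t_0xt^{-3/2}$. If $t_1\le t\le1$, then by \eqref{i2},
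\[
D_1\lesssim\frac{\min\{x,\sqrt t\}}{t\chi R_0}\le\frac{\omega(x,t)}{\chi R_0^2\sqrt{t_1}}\lesssim K^{-7/2}\omega(x,t).
\]

For each $s>t_0$, separate the outermost sperm mass $\chi^{-3}$ outside $B_R$, or all the mass there if it is smaller. By \eqref{range}, its contribution satisfies
\[
D_2\lesssim\chi^{-3}R^{-1}\sqrt t\le\chi^{-2}\lesssim\chi^{-1/2}\mu(t)x .
\]

By Lemma \ref{tail} and \eqref{rel}, the remaining density $\widehat\rho$ satisfies
\[
\int_0^\infty\widehat\rho(R+y,s)y^k\,dy\lesssim R^{-3}\ell^{k+1}=K^{-2}\ell^{k-1},\qquad k=1,2 .
\]
Since $v\lesssim\mu(s)(1+R/\sqrt s)y$, its contribution is
\[
D_3\lesssim K^{-2}\int_0^t\mu(s)\Big(1+\frac R{\sqrt s}\Big)\min\{(t-s)^{-1/2},\,x\ell(t-s)^{-3/2}\}\,ds .
\]
Recall that $\ell\le2x$. The integral over $(t/2,t)$ is at most
\[
C\mu(t)(1+R/\sqrt t)\min\{\sqrt t,x\}\le C\mu(t)\omega(x,t).
\]
The integral over $(0,t/2)$ is at most $C(t+R\sqrt t)\,t^{-1}\min\{\sqrt t,x\}$ if $t\le1$, and at most $Cx\ell t^{-3/2}$ if $t\ge1$. Thus $D_3\lesssim K^{-2}\mu(t)\omega(x,t)$.

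For large $K$ and $\chi$, \eqref{v} now gives $z(x,t)\ge\frac12v(x,t)$.
\end{proof}

\begin{proof}[\bf Proof of the upper bound in \eqref{sharp}]
Write $x=r-R$. On $[t_0,t_1]$, the bound \eqref{i1} gives $xb\gtrsim\chi\min\{R_0\ell(0),\chi^{-9/10}\}$ in the range required in \eqref{B}. This tends to infinity with $\chi$.

Suppose that \eqref{B} holds up to some $t\in[t_1,t_*]$. For $\ell\le x\le\frac{r_0}2\sqrt{1+t}$, Lemma \ref{eggs} and \eqref{rel} give
\[
xb(r,t)\gtrsim\frac{\chi\mu x^3}{R+x}\gtrsim K^{1/2}.
\]
For larger $x$ the lemma gives $\int_{B_r}m\gtrsim1$, and hence $xb\gtrsim\chi/r\ge\chi^{1/10}$. Fix $K$ so large that $xb\ge7$ in both cases. By continuity, \eqref{B} holds with $t=t_*$. Lemma \ref{tail} yields
\begin{equation}\label{conf}
T(2R(t),t)\lesssim(\ell/R)^4+\chi^{-3}\lesssim R(t)\qquad\hbox{for }t\in[t_0,t_*].
\end{equation}

On $[\tau-1,2\tau-1]\cap[t_0,t_*]$ we have $R\asymp\chi^{-2/7}\tau^{3/7}$. By \eqref{cap}, \eqref{gauss} and \eqref{conf}, the mass fertilized during this interval is at most $C\chi^{-2/7}\tau^{-1/14}$. This is summable over $\tau=1,2,4,\dots$. The intervals $(0,t_0)$ and $(t_*,\infty)$ contribute at most $C\chi^{-1}\log\chi$ and $Ct_*^{-1/2}\lesssim\chi^{-1/3}$, respectively.
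\end{proof}

\subsection{The sharp lower bound}

The following Harnack inequality involves the drift only at radii below a chosen path.

\begin{lemma}\label{harnack}
Let $0<D\le\min\{t,1\}$, and let $\gamma:[0,D]\to[0,\infty)$ be Lipschitz with $\gamma(D)=0$. Suppose that $V$ is bounded and that
\[
V(\sigma)\ge|\gamma'(\sigma)|+\sup_{r\le\gamma(\sigma)}b(r,t-\sigma)\quad\hbox{a.e.}
\]
Put $J=\int_0^D(V^2+4V\sigma^{-1/2})\,d\sigma$. Then
\[
\rho(\gamma(0),t)\gtrsim e^{-J}D^{-3/2}\int e^{-|x|^2/(2D)}\rho(x,t-D)\,dx .
\]
\end{lemma}

\begin{proof}
Let $\eta=\min\{\frac12,V\sqrt\sigma\}$ and $h(\sigma)=\int_0^\sigma(1-\eta)\in[\sigma/2,\sigma]$. Put
\[
\Phi(x,\sigma)=G(x-\gamma(\sigma)e_1,h(\sigma)),\qquad\Psi(\sigma)=\int\Phi(x,\sigma)\rho(x,t-\sigma)\,dx .
\]
By \eqref{test},
\[
\Psi'=\int\rho\big(-\eta\Delta\Phi-\gamma'\partial_1\Phi+b\Phi_r+m\Phi\big).
\]
We have $\Phi_r\le0$ for $|x|\ge\gamma$, and $\Delta\Phi=|\nabla\Phi|^2/\Phi-3\Phi/(2h)$. Young's inequality gives
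\begin{align*}
\Psi'&\le\int\rho\Big(V|\nabla\Phi|-\eta\frac{|\nabla\Phi|^2}\Phi+\frac{3\eta}\sigma\Phi+m\Phi\Big)\\
&\le\big(V^2+4V\sigma^{-1/2}+\|m_0\|_{L^\infty}\big)\Psi .
\end{align*}
Since $\Psi(0+)=\rho(\gamma(0),t)$, integration proves the lemma.
\end{proof}

Put $R_*=2R(2)\asymp\chi^{-2/7}$ and $\lambda_i=2^{-i}R_*$. By \eqref{conf} and the upper bound for $F$, we have $Q(R_*,t)\ge M/2$ for $t\in[1,2]$ and large $\chi$. We next find a small cylinder that contains few eggs.

\begin{lemma}\label{seed}
For each $t\in[1,2]$ there are $j\ge0$ and times $t=s_0\le s_1\le\dots\le s_j$, with $s_{i+1}\le s_i+\lambda_i^2$, such that
\begin{gather}
Q(\lambda_i,s_i)\ge2^{-i-1}M\qquad\hbox{for }0\le i\le j,\label{chain}\\
m\lesssim(\chi\lambda_j^2)^{-1}\qquad\hbox{in }B_{\lambda_j/4}\times[s_j+\lambda_j^2/2,\,s_j+\lambda_j^2].\label{small}
\end{gather}
\end{lemma}

\begin{proof}
Choose successive times satisfying \eqref{chain} for as long as possible. The process stops, because $\rho$ is bounded on $\R^3\times[0,3]$ for each fixed $\chi$. Write $\lambda=\lambda_j$, $q=2^{-j-1}M$ and $I=[s_j,s_j+\lambda^2]$. Then $Q(\lambda/2,s)<q/2$ on $I$.

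Let $\widehat\rho\le\rho$ solve the linear $\rho$-equation on $I$, starting from a multiple of $\rho(s_j)\mathbf 1_{B_\lambda}$ with mass $q$. Its mass remains at least $7q/8$, since $\lambda$ is small. Testing with $r^2$ gives
\[
\int\widehat\rho(s)r^2+2\int_{s_j}^s\!\int\widehat\rho\,br\le7q\lambda^2\qquad\hbox{for }s\in I .
\]
Hence its mass outside $B_{8\lambda}$ is at most $q/8$, and the shell $\lambda/2\le r\le8\lambda$ always contains mass at least $q/4$. In this shell, $br\gtrsim\chi\lambda^{-1}\int_{B_{\lambda/2}}m$. It follows that
\[
\chi\int_I\!\int_{B_{\lambda/2}}m\lesssim\lambda^3 .
\]
Since $m_t\le\Delta m$, the parabolic mean value inequality gives \eqref{small}.
\end{proof}

Put $s_*=s_j+\lambda_j^2/2$ and $\tau_0=\lambda_j^2/16$. The depleted region now grows along a paraboloid.

\begin{lemma}\label{grow}
There are $\theta,\varepsilon\in(0,1)$, independent of $t$ and of large $\chi$, such that, with $\Lambda=\theta R_*^{-1/2}$,
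\begin{align}
\rho(r,s_*+\tau)&\ge\frac{\Lambda^2}{\tau+\tau_0}&&\hbox{for }r\le\sqrt\tau\le\varepsilon R_*,\label{g1}\\
r\,m(r,s_*+\tau)&\lesssim\frac{\sqrt\tau}\Lambda e^{-\frac\Lambda2(1-r/\sqrt\tau)}&&\hbox{for }r\le\sqrt\tau\le\varepsilon R_*,\ \tau\ge\tau_0.\label{g2}
\end{align}
\end{lemma}

\begin{proof}
The implied constants in this proof do not depend on $\theta$ or $\varepsilon$. Once $\theta$ has been chosen, we take $\varepsilon$ so small that $\varepsilon^2\chi R_*^{7/2}\le\theta^3$. Then
\begin{equation}\label{eps}
\chi\tau\le\Lambda^3\qquad\hbox{for }\sqrt\tau\le\varepsilon R_* .
\end{equation}
Note that $\Lambda\to\infty$ as $\chi\to\infty$.

\emph{Step 1: reduction to the construction of a path.} Suppose that a path $\gamma_0$ on $[0,\tau]$ joins $\sqrt\tau$ to $0$ and has $J\lesssim1$ in Lemma \ref{harnack}, at final time $s_*+\tau$. Choose $i\le j$ with $\lambda_i^2\asymp\tau+\tau_0$. Then $D=s_*+\tau-s_i\asymp\lambda_i^2$. For $r\le\sqrt\tau$, apply Lemma \ref{harnack} to $\min\{r,\gamma_0\}$, extended by zero to $[0,D]$. Using $b(0,\cdot)=0$ and \eqref{chain}, we get
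\[
\rho(r,s_*+\tau)\gtrsim\frac{2^{-i}}{\lambda_i^3}\gtrsim\frac1{R_*(\tau+\tau_0)}.
\]
For small $\theta$ this is \eqref{g1} with an extra factor $2$. By continuity, it suffices to construct $\gamma_0$ for $\tau\le\tau_0$, and also for $\tau>\tau_0$ under the assumption that \eqref{g1} holds up to $\tau$.

By \eqref{small},
\begin{equation}\label{b0}
b(r,s_*+\tau')\lesssim r/\tau_0\qquad\hbox{for }r\le\sqrt{\tau_0},\ 0\le\tau'\le\tau_0 .
\end{equation}
If $0<\tau\le\tau_0$, we may therefore take $\gamma_0(\sigma)=(\tau-\sigma)/\sqrt\tau$ and $V=C\tau^{-1/2}$. If $\tau=0$, we take the zero path.

\emph{Step 2: the eggs inside the paraboloid.} Assume that \eqref{g1} holds up to $\tau\ge\tau_0$, and fix $\tau'\in[\tau_0,\tau]$. On $[0,2]\times[\frac12,1]$, the function $z(\xi,s)=\xi\,m(\sqrt{\tau'}\xi,s_*+\tau's)$ solves $z_s=z_{\xi\xi}-\tau'\rho z$. Put $y=\xi-2s+1$. If $y\le0$, then $\xi\le\sqrt s$, so $\tau'\rho\ge\Lambda^2/2$. For $\Lambda\ge4$ the $C^1$ function
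\[
\overline z=\begin{cases}2\Lambda^{-1}e^{\Lambda y/2},&y\le0,\\ 2\Lambda^{-1}+\frac12(1-e^{-2y}),&y\ge0,\end{cases}
\]
is therefore a supersolution. Since $z\le\|m_0\|_{L^\infty}\xi$, we have $z\lesssim\overline z$ on the parabolic boundary. Comparison at $s=1$ proves \eqref{g2} at $\tau'$.

For $\xi=r/\sqrt{\tau'}\le1$, integration and \eqref{eps} now give
\begin{equation}\label{b1}
b(r,s_*+\tau')\le\frac{\chi\sqrt{\tau'}}\xi\int_0^\xi z(\xi',1)\,d\xi'
\lesssim\frac{\chi\sqrt{\tau'}}{\Lambda^2}e^{-\Lambda(1-\xi)/4}\le\frac\Lambda{\sqrt\tau}e^{-\Lambda(1-\xi)/4}.
\end{equation}

\emph{Step 3: the path.} Let $l=\sqrt\tau/\Lambda$ and
\[
\gamma_0(\sigma)=\frac{\tau-\sigma}{\sqrt\tau}\big(1-d(\sigma)\big),\qquad d(\sigma)=\frac4\Lambda\log\Big(1+\frac\sigma{l^2}\Big).
\]
For large $\Lambda$ we have $d\le\frac12$ on $[0,\tau]$. Moreover $\gamma_0\le(1-d)\sqrt{\tau-\sigma}$. Use \eqref{b1} when $\tau-\sigma\ge\tau_0$, and \eqref{b0} otherwise. This shows that we may take
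\[
V(\sigma)=C\Big(\frac1{\sqrt\tau}+\frac l{l^2+\sigma}\Big).
\]
For this choice $J\lesssim1$, as required.
\end{proof}

\begin{proof}[\bf Proof of the lower bound in \eqref{sharp}]
Let $\varrho=\varepsilon R_*/4$ and $t\in[1,2]$. If $\tau_0\le8\varrho^2$, then \eqref{g2} gives
\[
\int_{B_\varrho}m(s_*+\tau)\lesssim\varrho^3e^{-\Lambda/4}\qquad\hbox{for }8\varrho^2\le\tau\le16\varrho^2 .
\]
If $\tau_0>8\varrho^2$, then \eqref{small} gives $m\lesssim(\chi\varrho^2)^{-1}\lesssim\chi^{-3/7}$ in $B_\varrho$ during an interval of length at least $\varrho^2$.

In either case $[t,t+3R_*^2]$ contains an interval of length $\varrho^2$ on which $\int_{B_\varrho}m=o(\varrho^3)$ as $\chi\to\infty$, uniformly in $t$. Since $\tm\gtrsim1$ on $B_1\times[1,3]$, summation over disjoint time intervals yields $\int_1^3\int_{B_\varrho}w\gtrsim\varrho^3$. By \eqref{hole}, $F(\chi)\gtrsim\varrho\asymp\chi^{-2/7}$. This completes the proof of Theorem \ref{T1}.
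\end{proof}

\section{Proofs of the theorems for general data}

\subsection{Enhancement by a degraded signal}

In this subsection $\kappa>0$ and $|u|\le U$, and the implied constants depend only on $\kappa$, $U$ and $m_0$. An entropy estimate shows that the sperm cannot stay where $m$ is much smaller than $\kappa c$.

\begin{lemma}\label{entropy}
For each $\theta>0$ there is $C(\theta,\rho_0)$ such that
\[
F(\chi,1)\ge\frac\kappa2\int_0^1\!\int\rho c-\theta E-\frac{C(\theta,\rho_0)}\chi .
\]
\end{lemma}

\begin{proof}
Let $h(s)=(s+\theta)\log(1+s/\theta)-s$ and $p(s)=s-\theta\log(1+s/\theta)$. Then $h,h',h''\ge0$, $p'=sh''$ and $s/2-\theta\le p\le s$. Testing the $\rho$-equation with $h'(\rho)$ gives
\[
\frac d{dt}\int h(\rho)\le\chi\int p(\rho)(m-\kappa c)\le\chi\int\Big(\rho m-\frac\kappa2\rho c+\theta\kappa c\Big).
\]
Now integrate in time and use $\kappa\int c=\int m\le E$.
\end{proof}

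\begin{proof}[\bf Proof of Theorem \ref{T3}]
Put $f=1-F_1/E$. We shall choose $\beta\le1$, so we may assume $f^2\ge\varepsilon/(E^2M)$. Comparison with the supersolutions $\|m_0\|_{L^\infty}e^{\lambda(1-e\cdot x)+(\lambda^2+U\lambda)t}$, where $|e|=1$ and $\lambda>0$, gives
\[
m(x,t)\lesssim e^{-(|x|-1-U)_+^2/4}\qquad\hbox{for }t\le1 .
\]
Let $R=C_1(1+\sqrt{\log(1/f)})$. For $C_1$ large, $\int_{B_R}m\ge fE/2$ throughout $[0,1]$.

We have $c=\Gamma*m$, where $\Gamma(x)=e^{-\sqrt\kappa|x|}/(4\pi|x|)$. Since $\Gamma\gtrsim f$ on $B_{4R}$,
\begin{equation}\label{clow}
c\gtrsim f^2\qquad\hbox{in }B_{3R}\times[0,1].
\end{equation}
Let $r=|x|\ge2R$. The eggs in $B_R$ contribute at least $C^{-1}fe^{-2\sqrt\kappa r}$ to $-c_r(x)$. Negative contributions come only from points $y$ with $|y|>r$. As $\nabla\Gamma\in L^1$, their total size is at most $Ce^{-(r-1-U)^2/4}$. Increasing $C_1$, we obtain
\begin{equation}\label{inward}
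-c_r\gtrsim fe^{-2\sqrt\kappa r}\qquad\hbox{for }r\ge2R,\ t\le1 .
\end{equation}

The lower bound on $f$ bounds $R$ independently of $\chi$ and $u$. Take $N>3R$, also independent of $\chi$ and $u$, with $\operatorname{supp}\rho_0\subset B_N$. In \eqref{test} use a nondecreasing radial cutoff that vanishes on $B_N$ and equals one outside $B_{2N}$. By \eqref{inward}, the sperm mass outside $B_{2N}$ is at most $CM/N$ for $t\le1$. Next use a bounded nondecreasing radial $\varphi$ with $\varphi=0$ on $B_{2R}$ and $\varphi'=1$ on $[3R,2N]$. This gives
\[
\int_0^1\!\int_{3R<|x|<2N}\rho\lesssim\frac{C(N,\varepsilon,M)}\chi .
\]
The total sperm mass is at least $M-F_1$. Hence, by \eqref{clow},
\[
\frac\kappa2\int_0^1\!\int\rho c\ge\beta(E-F_1)^2(M-F_1)-\frac{CM}N-\frac{C(N,\varepsilon,M)}\chi
\]
with $\beta=\beta(\kappa,U,m_0)$. Insert this into Lemma \ref{entropy}. Choosing $N$ large, $\theta$ small and then $\chi$ large proves \eqref{enh}.
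\end{proof}

\subsection{Comparison with perfect stirring}

\begin{proof}[\bf Proof of Theorem \ref{T4}]
Bars denote spatial means. Let $H=\overline{\rho\log(\rho/\overline\rho)}\ge0$. Using \eqref{es} and the inequality $\rho\log(\rho/\overline\rho)\ge\rho-\overline\rho$, we find
\begin{align*}
H'&=-\overline{|\nabla\rho|^2/\rho}+\chi\,\overline{\rho(m-\overline m)}-\overline{m\rho\log(\rho/\overline\rho)}\\
&\le(\chi-1)\big(\overline{\rho m}-\overline\rho\cdot\overline m\big).
\end{align*}
The difference $d=\overline\rho-\overline m$ is constant, and $\overline m'=-\overline{\rho m}$. Thus $Y=\overline m+H/(\chi-1)$ satisfies $Y'\le-g(\overline m)$, where $g(s)=s_+(s+d)_+$ is nondecreasing and locally Lipschitz.

Inequality \eqref{L2} also holds here. With the Gagliardo--Nirenberg inequality it gives $\overline{\rho^2}\lesssim\chi^{3/2}$, uniformly in $t$ and $u$. By Jensen's inequality,
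\[
H\le\overline\rho\,\log\big(\overline{\rho^2}/\overline\rho^{\,2}\big)\lesssim\log\chi .
\]
Hence $H/(\chi-1)\le\delta:=C\chi^{-1}\log\chi$, and so $Y-\delta\le\overline m$. It follows that
\[
(Y-\delta)'\le-g(Y-\delta),\qquad Y(0)-\delta\le Z(0).
\]
Since $Z'=-g(Z)$, comparison gives $\overline m\le Y\le Z+\delta$.
\end{proof}

\subsection{Suppression for the parabolic signal equation}

Assume the hypotheses of Theorem \ref{T5}, and fix $\bar t<1-a$. Strong log-concavity is preserved by Gaussian convolution \cite{BL}; in our notation,
\begin{equation}\label{BL}
D^2\log\tm(t)\le-\frac1{2(a+t)}I .
\end{equation}
Thus $\tm(t)$ has a unique critical point $X(t)$, which depends continuously on $t$.

\begin{lemma}\label{concave}
There are $\delta,k>0$, independent of $\chi$, such that $D^2c\le-kI$ in $B_{2\delta}(X(t))$ for $t\le\bar t$. Moreover,
\[
\|\nabla c(t)-\nabla\tm(t)\|_{L^\infty}\lesssim F(\chi,t)^{1/4},
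\]
and $c$ and $\nabla c$ are bounded in $C^{4/5,2/5}(\R^3\times[0,\bar t])$ uniformly in $\chi$.
\end{lemma}

\begin{proof}
The difference $h=\tm-c$ solves $h_t=\Delta h-h+w$ with zero initial data. Since $0\le w\le\|m_0\|_{L^\infty}$ and $\|w(t)\|_{L^4}\lesssim F(\chi,t)^{1/4}$, heat kernel estimates give the last two assertions. By \eqref{w},
\[
h(t)=\int_0^t(1-e^{-\sigma})e^{\sigma\Delta}(\rho m)(t-\sigma)\,d\sigma .
\]
The heat kernel satisfies $D^2G(\cdot,\sigma)\ge-\frac1{2\sigma}G(\cdot,\sigma)I$. Hence $D^2h\ge-\frac12wI$, and
\[
D^2c\le D^2\tm+\tfrac12\tm I .
\]
By \eqref{BL}, the right side is negative definite at $X(t)$, because $a+t<1$. Continuity and compactness give $\delta$ and $k$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T5}]
Let $\mathcal B=\{(x,t):t\le\bar t,\ |x-X(t)|<\delta\}$. Choose $\theta>0$ such that $\tm>2\theta$ on $\mathcal B$ and $m_0>2\theta$ on $\operatorname{supp}\rho_0$. The set $\Sigma=\{(x,t):t\le\bar t,\ \tm\ge\theta\}$ is compact. By Lemma \ref{concave} there are $\varepsilon,k'>0$ such that
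\begin{equation}\label{align}
\nabla c\cdot\nabla\tm\ge k'\quad\hbox{on }\Sigma\setminus\mathcal B,\qquad\hbox{as long as }F(\chi,t)\le\varepsilon .
\end{equation}
Let $t_\chi$ be the largest time in $[0,\bar t]$ with $F(\chi,t_\chi)\le\varepsilon$. It suffices to show $F(\chi,t_\chi)\to0$, since then $t_\chi=\bar t$ for large $\chi$.

Let $\zeta$ be smooth and nonincreasing, with $\zeta=1$ on $[0,\theta]$ and $\zeta=0$ on $[2\theta,\infty)$. By \eqref{test} and \eqref{align}, for $t\le t_\chi$,
\[
\frac d{dt}\int\rho\,\zeta(\tm)\le M\sup\big(C|\zeta'|+C|\zeta''|-k'\chi|\zeta'|\big)_+ .
\]
The right side tends to zero as $\chi\to\infty$, because $\zeta''$ vanishes wherever $\zeta'$ does. Hence the sperm mass outside $\Sigma$ tends to zero.

Given a sequence $\chi\to\infty$, pass to a subsequence along which $t_\chi$ converges, $c\to c_\infty$ and $\nabla c\to\nabla c_\infty$ locally uniformly, and
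\[
\rho\mathbf 1_{\{t<t_\chi\}}\rightharpoonup P,\qquad\rho m\mathbf 1_{\{t<t_\chi\}}\rightharpoonup N\le\|m_0\|_{L^\infty}P
\]
as measures. These limits are supported in $\Sigma$, and no mass is lost. Integrating \eqref{test} and dividing by $\chi$ gives $\int\nabla c_\infty\cdot\nabla\varphi\,dP=0$ for all smooth $\varphi$. Approximating $c_\infty$ by such functions, we find that $\nabla c_\infty=0$ almost everywhere with respect to $P$. By \eqref{align}, $N$ is carried by the set $\mathcal Z$ of zeros of $\nabla c_\infty$ in $\mathcal B$.

If $(x,t),(y,s)\in\mathcal Z$ and $|t-s|$ is small, then Lemma \ref{concave} gives
\[
k|x-y|\le|\nabla c_\infty(y,t)|\lesssim|t-s|^{2/5}.
\]
Thus, for small $\tau$, the set $\mathcal Z$ is covered by $O(\tau^{-1})$ open cylinders of duration $\tau$ and radius $C\tau^{2/5}$. By \eqref{cap}, each has $N$-measure at most $C\tau^{6/5}$. Letting $\tau\to0$ gives $N=0$, which proves the first assertion.

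For the second assertion take $E=\eta$ and $m_0=c_0=EG(\cdot,a)$ with $a<\frac12$. Choose $\rho_0\le m_0$ as in \eqref{data} with $M\ge(1-\eta/2)E$. The first assertion gives
\[
\limsup_{\chi\to\infty}F(\chi)\le ME\int_{1/2}^\infty(4\pi t)^{-3/2}dt\le\eta E .
\]
If $\chi=0$, then $m-\rho$ solves the heat equation. Hence $\rho\le m$, and comparison gives $\rho\le1/t$. Therefore
\[
\int\rho(x,a)\,dx\le\int\big(a^{-1}EG(x,2a)\big)^{1/2}dx\le CE^{1/2}a^{1/4}.
\]
For small $a$ this is at most $\eta E/2$, and so $F(0)\ge(1-\eta)E$.
\end{proof}

\end{document}
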